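# Analytic evolution of a universe driven by a mass dimension one fermion field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereira, Holanda and Souza found numerically that a mass dimension one fermion (Elko) in Einstein–Cartan gravity, with a quadratic plus quartic potential, drives inflation. They attached the radiation and matter phases by hand and estimated $m<10^9$ GeV. Here the evolution is derived analytically for all masses and couplings. Every expanding solution is future global, and the number of e-foldings is bounded on both sides by explicit functions of the initial data. After inflation the field behaves first as radiation and then as dust. Its density follows one explicit curve for all later times, with an error bound independent of the mass, the coupling and the ordinary matter. This gives a two-sided formula for the mass, which is below $5$ meV for the original coupling if the field keeps a thousandth of the radiation energy. We also show that in the original action gravitational waves have negative energy during all but at most 2.5 e-foldings of inflation, and become singular as the field rolls down. One term quadratic in the torsion removes both defects without changing the background.

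## I. Introduction

A complete cosmological model must account for inflation, a radiation phase and a long matter phase. The standard model assigns a different substance to each, and it is natural to ask whether one field could take part in all three. The Elko field [2], a neutral fermion of mass dimension one, is a candidate. It has a quartic self-interaction, which can drive inflation, and it couples weakly to ordinary matter, as dark matter should.

The Friedmann equations for Elko with torsion were obtained in [3,4]. Pereira, Holanda and Souza [1] integrated them for one choice of couplings, up to $t\sim10^{-20}$ s. They found about 97 e-foldings, continued the solution with the standard power laws, and proposed $m<10^9$ GeV. Symmetry breaking potentials were studied numerically in [5,6], where masses up to $2.4\times10^{10}$ GeV are allowed [6]. The more recent works [7,8] use a different action. Tensor perturbations have been studied without torsion [9].

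More is known for an ordinary scalar field. The averaged equation of state goes back to Turner [10], and its description by the action variable appears in [11,12]. Rigorous asymptotics are available for massive fields [13] and monomial potentials [14], and averaging theorems are discussed in [15]. Inflaton remnants that pass from radiation to dust are studied in [16]. What is needed here, and what we have not found even for a scalar, is an explicit error bound that stays uniform as the mass tends to zero and holds for all times. The passage from radiation to dust can then be controlled however late it occurs.

The present paper proves such a bound and uses it to derive the phases that were matched by hand in [1]. It also determines when the background can carry gravitational waves of positive energy. No numerical integration is used.

## II. Dynamic equations for Elko field

We set $\kappa^2=8\pi G=1$, so that $m_{pl}^2=8\pi$, and use signature $(+,-,-,-)$. The Lorentz connection has frame components $\omega_{cab}=\mathring\omega_{cab}+K_{cab}$, where $\mathring\omega$ is the Levi-Civita part and $K$ is the contorsion.

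Any array $X_{cab}=-X_{cba}$ splits into a trace part $X_{(1)}$, a totally antisymmetric part $X_{(2)}$ and a tensor part $X_{(3)}$. These are orthogonal for $X^2\equiv X_{cab}X^{cab}$. The Lagrangian is

$$
L=-\frac{\tilde R}{2}+\frac12\tilde\nabla_\mu\bar\Lambda\,\tilde\nabla^\mu\Lambda-V-\frac{\xi}{4}K_{(3)}^2,\qquad V=\frac{m^2}{2}\phi^2+\frac\alpha4\phi^4, \tag{1}
$$

with $\phi^2=\bar\Lambda\Lambda$ and $m,\alpha>0$. The model of [1] is $\xi=0$. The role of $\xi$ appears in Section III E.

As in [1], the field is classical and $\Lambda=\phi\lambda$, where $\lambda$ is a constant spinor with $\bar\lambda\lambda=1$. We take $\bar\lambda\gamma^5\lambda=0$. This holds for the explicit spinor of [18] and is implicit in [3,4], whose Lagrangian has no term linear in the axial torsion. Define

$$
x=\frac{\phi^2}{8},\qquad F=\frac1{1+x}.
$$

We first eliminate the contorsion for a general tetrad. The inversion of the Cartan equation for Elko was treated in [17,18], and the decomposition used here is that of teleparallel gravity [19].

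Up to a divergence, $\tilde R=R+\mathcal Q(K)$, where

$$
\mathcal Q(K)=K_{cab}K^{acb}-K^c{}_{cb}K_d{}^{db}.
$$

Since the connection $\omega=0$ is flat, $R=-\mathcal Q(\mathring\omega)$ up to a divergence. The first term of $\mathcal Q$ equals $-K^2$ on the antisymmetric part and, by the cyclic identity, $K^2/2$ on the other two. The trace squared equals $\frac32K_{(1)}^2$. Hence

$$
\mathcal Q(K)=\sum_n q_nK_{(n)}^2,\qquad (q_1,q_2,q_3)=(-1,-1,\tfrac12).
$$

The spinor connection $\Gamma_\mu=\pm\frac14\omega_{\mu ab}\gamma^a\gamma^b$ satisfies $\Gamma_\mu\Gamma^\mu=-\omega^2/8$ plus a multiple of $\gamma^5$. The Elko kinetic term is therefore $\frac12(\partial\phi)^2+\frac x2\omega^2$. With $(\hat q_1,\hat q_2,\hat q_3)=(-1,-1,\frac{1+\xi}{2})$, we get

$$
L=\frac12\sum_n\Big[q_n\mathring\omega_{(n)}^2-\hat q_nK_{(n)}^2+x\big(\mathring\omega_{(n)}+K_{(n)}\big)^2\Big]+\frac12(\partial\phi)^2-V .
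$$

Varying $K$ gives the Cartan equation

$$
(\hat q_n-x)K_{(n)}=x\,\mathring\omega_{(n)}. \tag{2}
$$

Substituting its solution,

$$
L=-\frac F2\big(\mathring\omega_{(1)}^2+\mathring\omega_{(2)}^2\big)+\frac Q4\mathring\omega_{(3)}^2+\frac12(\partial\phi)^2-V,\qquad Q=1+\frac{2(1+\xi)x}{1+\xi-2x}. \tag{3}
$$

Now take $\phi=\phi(t)$ and the diagonal tetrad of

$$
ds^2=dt^2-a^2\big(e^{2u}dy_1^2+e^{-2u}dy_2^2+dz^2\big),\qquad u=u(t,z).
$$

Up to signs, the nonzero components of $\mathring\omega$ are $(\mathring\omega_{110},\mathring\omega_{220},\mathring\omega_{330})=(H+\dot u,H-\dot u,H)$ and $\mathring\omega_{113}=-\mathring\omega_{223}=u_z/a$. Thus $\mathring\omega_{(1)}^2=6H^2$, $\mathring\omega_{(2)}=0$ and $\mathring\omega_{(3)}^2=4(\dot u^2-u_z^2/a^2)$, so that

$$
\sqrt{-g}\,L=a^3\Big[-3FH^2+\frac{\dot\phi^2}2-V+Q\Big(\dot u^2-\frac{u_z^2}{a^2}\Big)\Big]. \tag{4}
$$

Set $u=0$, restore the lapse, and add conserved ordinary matter with density $\rho_o$ and pressure $p_o$. For every $\xi$ we recover the equations of [1]:

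$$
3FH^2=E+\rho_o,\qquad E\equiv\frac{\dot\phi^2}{2}+V, \tag{5}
$$

$$
\ddot\phi+3H\dot\phi+V_\phi-\frac34H^2F^2\phi=0 . \tag{6}
$$

The Elko energy density is $\rho=E+\frac38FH^2\phi^2$, so that $3H^2=\rho+\rho_o$.

We assume that $\rho_o\ge0$ is a smooth function of $a$ with $0\le p_o\le\rho_o$. This includes radiation, baryons and the absence of ordinary matter. A prime denotes $d/dN$, where $N=\ln a$.

It is convenient to use $\mathcal H=FH$. Differentiating (5) and using (6) gives

$$
\dot{\mathcal H}=-\tfrac12(\dot\phi^2+\rho_o+p_o),\qquad -3\le(\ln\mathcal H)'\le0 . \tag{7}
$$

The potential will enter through

$$
W=FV=\frac{16\alpha x(x+\mu)}{1+x},\qquad \mu=\frac{m^2}{4\alpha},
$$

which satisfies $dW/dx>0$ and tends to infinity with $x$.

## III. Analytical results

### A. Global evolution

**Result 1.** *Every solution of (5)–(6) with $H>0$ initially exists for all later times and keeps expanding. Moreover $a\to\infty$ and $\phi,\dot\phi,H\to0$.*

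*Proof.* By (5), $W\le3\mathcal H^2$, and $\mathcal H$ does not increase. So $\phi$, $\dot\phi$ and $H$ are bounded. By (7), $\mathcal Ha^3$ does not decrease, so $\mathcal H$ cannot vanish in finite time. The solution is therefore global.

Equation (7) also shows that $\dot\phi^2+\rho_o$ is integrable in time. Since $\rho_o$ is monotonic, $\rho_o\to0$. We use Barbalat's lemma, which says that a uniformly continuous function with convergent integral tends to zero. It gives $\dot\phi\to0$. By (6), $\ddot\phi$ is a smooth function of $\phi,\dot\phi,H$, all of which have bounded derivatives, so the lemma also gives $\ddot\phi\to0$.

Equations (5)–(6) then imply $W_\phi\to0$. Hence $\phi\to0$ and $H\to0$. Finally, $\mathcal H\to0$ forces $a\to\infty$, because $\mathcal Ha^3$ does not decrease. ∎

### B. Inflationary phase

Here $\rho_o=0$ and $\phi>0$, as in [1]. Define $\chi$ by $d\chi=\sqrt{1+x}\,d\phi$ with $\chi(0)=0$, and put $v=-\chi'$ and $\sigma=x/(x+\mu)$. Let

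$$
\ell(x)=\frac{d\ln W}{d\chi}=\frac{F+\sigma}{\sqrt{2x(1+x)}},\qquad 
\mathcal N(x)=\int\frac{d\chi}{\ell}=\int_0^x\frac{2(1+x)}{F+\sigma}\,dx. \tag{8}
$$

The function $\mathcal N$ increases with $m$. As $m\to0$ it tends to $x^2+2\ln(1+x/2)$.

**Result 2.** *Let $0\le v_i\le1$ initially, the field at rest being $v_i=0$, and write $\ell_i=\ell(x_i)$. The expansion accelerates for $N_e$ e-foldings, where*

$$
\mathcal N(x_i)-\mathcal N(\tfrac34)-\frac{2v_i}{5\ell_i}\ \le\ N_e\ \le\ \mathcal N(x_i)+\frac12+\frac13\max\Big(0,\ln\frac{\sqrt2}{\ell_i}\Big). \tag{9}
$$

*Fewer than 2.5 of these e-foldings occur with $x\le1/2$.*

*Proof.* Equations (5)–(7) become

$$
W=\mathcal H^2\Big(3-\frac{v^2}2\Big),\qquad (\ln\mathcal H)'=-\frac{v^2}{2},\qquad v'=\Big(3-\frac{v^2}2\Big)(\ell-v). \tag{10}
$$

These are the equations of a canonical scalar with potential $W$, in the time $\int dt/F$. The slope $\ell$ is strictly decreasing, since

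$$
-(F+\sigma)\frac{d\ln\ell}{d\ln x}=\sigma^2+F\Big(2-\frac{3F}2-\frac\sigma2\Big)>0 .
$$

Because $v'>0$ at $v=0$, we have $v>0$ after the initial time for as long as $\phi>0$. So $\ell$ increases with time, and $v-\ell$ can change sign only from positive to negative. There is thus a first stage, possibly empty, in which $v\ge\ell$ and $v$ decreases. In the second stage $v<\ell$ and $v$ increases.

The expansion accelerates when $\epsilon<1$, where

$$
\epsilon=-\frac{H'}{H}=\frac{v^2}2+v\sqrt{\frac{x}{2(1+x)^3}} .
$$

The square root is at most $\sqrt{2/27}<1/2$. Hence $\epsilon<1$ for $v\le1$, and $\epsilon\ge1$ for $v\ge\sqrt2$.

By (10), $\phi$ can reach zero only with $v^2\to6$. If $v$ stayed below $\sqrt2$ forever, it would eventually be bounded away from zero, and $\chi$ would reach zero at finite $N$, a contradiction. So inflation ends, during the second stage, with $1<v_e\le\sqrt2$. At that moment $\ell>1$. Since $\ell(3/4)\le(11/7)\sqrt{8/21}<1$, we have $x_e<3/4$.

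From $d\mathcal N/dN=-v/\ell$ and (10) we obtain the exact identity

$$
N_e-\mathcal N(x_i)+\mathcal N(x_e)=\int\frac{dv}{\ell\,(3-v^2/2)} .
$$

The first stage contributes between $-2v_i/(5\ell_i)$ and $0$. The second contributes between $0$ and

$$
\int_0^{\sqrt2}\frac{dv}{\max(v,\ell_i)\,(3-v^2/2)} .
$$

If $\ell_i\ge\sqrt2$, this is at most $1/2$. Otherwise put $c=3-\ell_i^2/2\in(2,3)$ and split the integral at $v=\ell_i$. It is at most

$$
\frac1c+\frac16\ln\frac c2+\frac13\ln\frac{\sqrt2}{\ell_i}.
$$

The sum of the first two terms decreases with $c$ and equals $1/2$ at $c=2$. This proves (9).

The proof of the upper bound applies from any instant of inflation. For $x\le1/2$, dropping $\sigma$ in (8) gives $\mathcal N\le19/12$ and $\ell\ge(2/3)^{3/2}$. The upper bound is then less than $2.41$. ∎

The data of [1] are $\phi_i=1.75\,m_{pl}$, $\dot\phi_i=0$, $\alpha=4\times10^{-20}$ and $m=1$ GeV. They give $x_i=9.62$, $\mathcal N(x_i)=96.1$ and $\ell_i=0.0765$. Therefore

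$$
94.8<N_e<97.6,
$$

in agreement with the value 97 found there. The strong dependence on $\phi_i$ noticed in [1] is the law $N_e\simeq\pi^2(\phi_i/m_{pl})^4$. Inflation itself puts no upper limit on $m$.

### C. Radiation and matter phases

Ordinary matter is now allowed. We assume $\phi\not\equiv0$, so that $E>0$ at all times by uniqueness for (6). Define the amplitude $A>0$ by $V(A)=E$, and set

$$
\Omega^2=m^2+\frac{\alpha A^2}2,\qquad s=1-\frac{m^2}{\Omega^2}\in(0,1),\qquad \delta=\frac H\Omega .
$$

Then $E=\Omega^2A^2/2=s\Omega^4/\alpha$. The quartic term dominates for $s\to1$ and the mass term for $s\to0$.

The area enclosed by the curve $\dot\phi^2/2+V=E$ is

$$
J(E)=\frac{8E}{\Omega}\,j(s),\qquad j(s)=\int_0^{\pi/2}\cos^2\theta\sqrt{1+s\sin^2\theta}\,d\theta, \tag{11}
$$

with $j(0)=\pi/4$ and $j(1)=\Gamma(1/4)^2/(6\sqrt{2\pi})=0.8740$.

**Result 3.** *For every expanding solution, $a^3J(E)$ tends to a limit $I\in(0,\infty)$. Define $\bar\rho(a)$ by $J(\bar\rho)=I/a^3$, that is, parametrically by*

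$$
\bar\rho=\frac{m^4}{\alpha}\frac{s}{(1-s)^2},\qquad \frac{I}{a^3}=\frac{8m^3}{\alpha}\frac{s\,j(s)}{(1-s)^{3/2}} . \tag{12}
$$

*If $\delta_1\equiv\delta(t_1)\le1/200$, then for all $t\ge t_1$*

$$
\Big|\ln\frac{a^3J}{I}\Big|\le45\,\delta_1\sqrt{\frac{a_1}{a}},\qquad \Big|\ln\frac{\rho}{\bar\rho}\Big|\le60\,\delta_1\sqrt{\frac{a_1}{a}} . \tag{13}
$$

Such a time $t_1$ always exists, because $\delta\le H/m\to0$. Without ordinary matter $\delta^2=(1+x)A^2/6$, so the hypothesis holds once $A\le0.012$, whatever $m$ and $\alpha$ are.

*Proof.* We correct $\ln(a^3J)$ by an oscillating term, as in the method of averaging [20], and estimate the remainder explicitly.

*Step 1: variables.* Put

$$
\phi=A\sin\theta,\qquad \dot\phi=A\Omega\nu\cos\theta,\qquad \nu=\sqrt{1+s\sin^2\theta}.
$$

Then $(E,\theta)$ are smooth coordinates on the punctured phase plane. Let $P=\nu^2\cos^2\theta$ and $Z=\nu\sin\theta\cos\theta$. With $y=\sin^2\theta$ we have $0\le P\le1-y^2$ and $Z^2\le y(1-y^2)$, so $|Z|\le2/3$. The definitions give

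$$
\frac{d\ln A}{d\ln E}=\frac1{2(1+s)},\qquad \frac{d\ln\Omega}{d\ln E}=\frac s{2(1+s)},\qquad \frac{ds}{d\ln E}=\frac{s(1-s)}{1+s}.
$$

The last two quantities lie in $[0,1/4]$. Equation (6) becomes

$$
\frac{E'}E=-6P+\frac32\delta F^2Z,\qquad \theta'=\frac\nu\delta(1+\eta),\qquad \eta=\frac{\delta\,(3Z-\frac34\delta F^2\sin^2\theta)}{1+s}. \tag{14}
$$

Since $|Z|/(1+s)\le1/2$, we have $|\eta|\le\frac32\delta+\frac34\delta^2$.

From $E\le3H^2$ we get $A^2\le6\delta^2$. Hence $x\le\frac34\delta^2$ and $|x'|=A^2|Z|/(4\delta)\le\delta$. Using $\delta=\mathcal H(1+x)/\Omega$ together with (7) and (14),

$$
|(\ln\delta)'|\le3+\tfrac54\delta,\qquad |s'|\le\tfrac14(6+\delta). \tag{15}
$$

The derivative $dJ/dE$ is the period $(4/\Omega)\int_0^{\pi/2}d\theta/\nu$ of the undamped motion. Thus

$$
\frac{d\ln J}{d\ln E}=\frac\beta2,\qquad \beta(s)=\frac1{j(s)}\int_0^{\pi/2}\frac{d\theta}\nu .
$$

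The function $\beta$ decreases from $\beta(0)=2$ to $\beta(1)=3/2$. In particular $|1-\beta P|\le1$.

*Step 2: the correction.* Define

$$
r(\theta,s)=\int_0^\theta\frac{1-\beta P}{\nu}\,d\theta .
$$

By the definition of $\beta$, the function $r$ vanishes at $\theta=0$ and $\theta=\pi/2$. It is odd and $\pi$-periodic. Since $|\partial_\theta r|\le1$, we have $|r|\le\pi/4$.

The $s$-derivative of the integrand is the difference of two nonnegative functions,

$$
-\frac{d\beta}{ds}\,\nu\cos^2\theta\qquad\text{and}\qquad\frac{\sin^2\theta}{2\nu^3}+\frac{\beta\sin^2\theta\cos^2\theta}{2\nu}.
$$

Their integrals over $[0,\pi/2]$ are equal, because $r(\pi/2,s)=0$ for all $s$. The second integral is at most $\pi/8+\pi/16$. Hence $|\partial_sr|\le3\pi/16$.

Let $Y=\ln(a^3J)-3\delta r$. By (14), the terms $3(1-\beta P)$ cancel in $Y'$, leaving

$$
Y'=-3\eta(1-\beta P)+\frac34\beta\delta F^2Z-3\delta r(\ln\delta)'-3\delta s'\,\partial_sr .
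$$

For $\delta\le1/100$, the four terms are bounded by $4.53\,\delta$, $\delta$, $7.1\,\delta$ and $2.7\,\delta$. Therefore

$$
|Y'|\le16\,\delta . \tag{16}
$$

*Step 3: decay of $\delta$.* Put $n=\ln(a/a_1)$ and $\zeta=\ln[a^3J/(a_1^3J_1)]$. Consider the maximal interval starting at $t_1$ on which $|\zeta|\le1/4$ and $\delta\le1/100$. Since $d\ln E/d\ln J\in[1,4/3]$, on this interval

$$
-4n-\tfrac13\le\ln(E/E_1)\le-3n+\tfrac13 .
$$

The lower bound gives $\Omega\ge\Omega_1e^{-n-1/12}$. The upper bound, with (5) and $\rho_o\le\rho_{o1}e^{-3n}$, gives $H\le H_1\sqrt{1+x}\,e^{-3n/2+1/6}$. Hence

$$
\delta\le e^{1/4}\sqrt{1+x}\;\delta_1e^{-n/2}\le1.3\,\delta_1e^{-n/2}<\tfrac1{100}. \tag{17}
$$

Integrating (16),

$$
|\zeta|\le\tfrac{3\pi}4(2.3\,\delta_1)+32\,(1.3\,\delta_1)<48\,\delta_1<\tfrac14 .
$$

Neither defining inequality can be saturated, so the interval is $[t_1,\infty)$.

By (16) and (17), $Y$ converges. Call its limit $\ln I$. Integrating from $t$ to infinity,

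$$
|\ln(a^3J/I)|\le1.3\big(\tfrac{3\pi}4+32\big)\delta_1e^{-n/2}<44.7\,\delta_1e^{-n/2}.
$$

This is the first bound in (13). The second follows from $d\ln E/d\ln J\le4/3$ and $0\le\rho/E-1\le\frac34\delta^2$. ∎

The curve (12) has equation of state $\bar w=2/\beta(s)-1$, which falls monotonically from $1/3$ to $0$. Its two asymptotes are

$$
\bar\rho\simeq\frac{C_r}{a^4},\quad C_r=\Big(\frac{\alpha^{1/4}I}{8j(1)}\Big)^{4/3},\qquad\text{and}\qquad\bar\rho\simeq\frac{C_m}{a^3},\quad C_m=\frac{mI}{2\pi}. \tag{18}
$$

When Elko dominates, these give $a\propto t^{1/2}$ and then $a\propto t^{2/3}$. Both power laws of [1] thus follow from the field equations, without any transfer of energy.

For the parameters of [1], $H\simeq1/(2t)$ gives $1-s\simeq4\times10^{-5}$ at $t=10^{-20}$ s. The oscillations computed there therefore have mean equation of state $1/3$, not the value $0$ reported. Dust behaviour begins later.

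### D. Mass of the field

The asymptotes (18) cross at the density

$$
\rho_\times=\frac{C_m^4}{C_r^3}=\Big(\frac{4j(1)}\pi\Big)^4\frac{m^4}\alpha=1.534\,\frac{m^4}{\alpha}, \tag{19}
$$

which does not depend on the initial data. If Elko alone is to reproduce the standard expansion history, $\rho_\times$ must be the matter density at equality, about $0.46\ \mathrm{eV}^4$ [21]. For $\alpha=4\times10^{-20}$ this fixes $m\simeq1.0\times10^{-5}$ eV.

In a realistic history part of the energy passes to ordinary matter, as supposed in [1]. Assume that the transfer, by whatever mechanism, has ended by a time $t_1$ with $\delta_1\le1/200$. At that time let the plasma have temperature $T_1$, energy density $\rho_r=\pi^2gT_1^4/30$ and entropy density $S=4\rho_r/(3T_1)$. Assume that $Sa^3$ is conserved afterwards.

Write $E_1=f\rho_r$, and let $D$ be the late time limit of $\rho/S$. If Elko is the dark matter, then $D=0.437$ eV [21].

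**Result 4.** *There is a number $D_1$ with $|\ln(D_1/D)|\le45\,\delta_1$ such that $q\equiv4D_1/(3fT_1)<1$ and*

$$
m_*\le m\le\frac{m_*}{(1-q^2)^{3/4}},\qquad m_*=\frac{\pi D_1}{3j(1)}\Big(\frac{\pi^2g\alpha}{30}\Big)^{1/4}f^{-3/4}. \tag{20}
$$

*Proof.* By (18), $D=mI/(2\pi Sa^3)$. Put $D_1=mJ(E_1)/(2\pi S_1)$. The bound on $D_1/D$ is then (13).

Evaluate $s$ at $t_1$. Since $q=D_1S_1/E_1$, inserting $\Omega=m/\sqrt{1-s}$ in (11) gives

$$
q=\frac4\pi j(s)\sqrt{1-s}.
$$

The inequalities $1\le\nu<(1-s)^{-1/2}$ give $\sqrt{1-s}\le q<1$, and so $s\ge1-q^2$.

Inserting instead $\Omega=(\alpha E_1/s)^{1/4}$ in (11) gives

$$
m=m_*\,\frac{j(1)}{s^{1/4}j(s)}.
$$

Since $\sqrt s\,j(1)\le j(s)\le j(1)$, we obtain $m_*\le m\le m_*s^{-3/4}$. ∎

For small $\delta_1$ and $q$ the two bounds meet, and

$$
m\simeq1.27\ \mathrm{eV}\ \Big(\frac{g}{106.75}\Big)^{1/4}\alpha^{1/4}f^{-3/4}.
$$

This scaling is familiar from estimates for scalar remnants [16]. Equation (20) supplies the coefficient with a controlled error.

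As an example, take $\alpha=4\times10^{-20}$, $g\le106.75$, $T_1\ge1$ MeV and $f\ge10^{-3}$. Then (20) gives $m<5\times10^{-3}$ eV, twenty orders of magnitude below the limit of [1]. Heavier fields require a more complete transfer.

### E. Gravitational waves

We first check that a small wave $u$ in (4) solves the full linearized equations of (1), and not only those of the ansatz.

The ansatz restricts $\Lambda$ alone, so the tetrad and connection equations are unaffected by it. The Lagrangian (3) is invariant under rigid rotations and reflections of space. Hence this helicity two mode decouples from the other tetrad perturbations at first order.

It remains to check the spinor equation, which reads

$$
\big[\Box\phi+V_\phi-2\Gamma^\mu\partial_\mu\phi-\phi\nabla_\mu\Gamma^\mu+\phi\,\Gamma_\mu\Gamma^\mu\big]\lambda=0 .
$$

For our tetrad, $\Gamma_t=0$, $\Gamma_z$ depends only on $t$, and nothing depends on $y_1,y_2$. The third and fourth terms therefore vanish. Each $\Gamma_\mu$ is a simple bivector, so $\Gamma_\mu\Gamma^\mu$ has no $\gamma^5$ part and equals $-\frac34\mathcal H^2+O(u^2)$. At first order the spinor equation is thus (6). The same holds for the dual equation.

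By (4), a mode of wavenumber $k$ obeys

$$
\ddot u+\Big(3H+\frac{\dot Q}Q\Big)\dot u+\frac{k^2}{a^2}u=0, \tag{21}
$$

and the energy density of the wave is $Q(\dot u^2+u_z^2/a^2)$.

**Result 5.** *The following holds for any analytic potential.*

*(i) For $\xi=0$, gravitational waves have negative energy whenever $\kappa|\phi|>2$. Suppose an analytic background crosses $\kappa|\phi|=2$ at $t_c$ with $\dot\phi\ne0$. Then, for each $k\neq0$, all solutions of (21) outside a one-dimensional subspace have linearized torsion diverging as $(t-t_c)^{-1}$ and linearized Weyl curvature diverging as $\ln|t-t_c|$.*

*(ii) For $\xi<-1$, the Cartan equation has a unique solution at every $\phi$, and $1\le Q<|\xi|$. Gravitational waves then have positive energy, travel at the speed of light and remain regular. For every $\xi\ge-1$ the Cartan equation degenerates at some value of $\phi$.*

*Proof.* For $\xi=0$, equation (3) gives

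$$
Q=\frac1{1-2x}=\frac{1}{1-\kappa^2\phi^2/4},
$$

which is negative for $\kappa|\phi|>2$.

Put $\tau=t-t_c$. Then $\dot Q/Q=-1/\tau$ plus an analytic function, so (21) has a regular singular point with exponents $0$ and $2$. Its Frobenius solutions are

$$
u=u_c\Big(1-\frac{k^2}{2a_c^2}\tau^2\ln|\tau|\Big)+C\tau^2+O(\tau^3\ln|\tau|),
$$

where $u_c$ and $C$ are arbitrary.

If $u_c\ne0$, then $\ddot u$ diverges logarithmically, and with it the electric part of the Weyl tensor. By (2), $K_{(3)}=2x\,\mathring\omega_{(3)}/(1-2x)$. Its component proportional to $u_z$ diverges as $1/\tau$. Both tensors vanish on the background, so neither divergence is a gauge effect.

For (ii), all $\hat q_n$ are negative when $\xi<-1$, so (2) is always solvable. With $M=-1-\xi>0$,

$$
Q=1+\frac{2Mx}{M+2x}\in[1,1+M),
$$

and (21) has regular coefficients. For $\xi\ge-1$, equation (2) degenerates at $x=(1+\xi)/2$. ∎

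By Results 1 and 2, every inflationary solution of Section III B with $N_e\ge2.5$ starts at $x>1/2$ and crosses $x=1/2$ with $\dot\phi\neq0$. Part (i) therefore applies to the solution of [1]. It also applies to the model of [6], whose field settles at $\phi\simeq1.3\,m_{pl}$, or $\kappa\phi\simeq6.5$. Its gravitational waves would have negative energy today.

The negative energy arises although the spinor has positive norm and is unperturbed. It is thus distinct from the problem of the indefinite spinor norm [22]. The singularity resembles that of nonminimally coupled scalars [23], but here $Q$ changes sign through infinity instead of zero.

## IV. Concluding remarks

The evolution found numerically in [1] has been derived for arbitrary mass and coupling. Inflation lasts for the number of e-foldings given by (9). The field then follows the curve (12) from radiation to dust, with the error (13) valid for all later times. The dark matter abundance determines the mass through (20) once the retained energy is given.

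These results do not depend on $\xi$, but the behaviour of gravitational waves does. In the original action, they have negative energy during inflation and are singular as the field crosses $\kappa\phi=2$. With $\xi<-1$ the same background has a regular tensor sector of positive energy.

Several questions remain open:

- The constant $I$ is fixed by the state at any time with $\delta\le1/200$. We have no closed formula for it in terms of $\phi_i$, although (19) and (20) do not need one.
- The transfer to ordinary matter is assumed rather than derived, and dark energy is not included.
- The condensate is taken to be homogeneous, whereas quartic oscillations can fragment it [24].
- Scalar, vector and independent spinor perturbations have not been analysed. We therefore do not claim that the model with $\xi<-1$ is stable in every sector, or that it fits the microwave background.
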